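\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{para}[lem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}_R}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Db}{\mathsf{D}^{\mathrm f}_{\mathrm b}(R)}
\newcommand{\Dp}{\mathsf{D}^{\mathrm f}_{+}(R)}

\begin{document}

\title[Semidualizing modules in characteristic two]{The Auslander--Reiten
conjecture for semidualizing modules in residue characteristic two}
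\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove the Auslander--Reiten conjecture for semidualizing modules over
  commutative noetherian local rings of residue characteristic two. Only
  finitely many Ext modules need to vanish. The proof rests on a non-vanishing
  theorem for tensor squares with arbitrary coefficients, which also applies to
  self-dual modules and to the Auslander and Bass classes. We do not settle the
  conjecture in other residue characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

A conjecture of Auslander and Reiten~\cite{AR} predicts that a finitely
generated $R$-module $M$ with $\ext_R^{\geqslant1}(M,M\oplus R)=0$ is
projective. Auslander-Ding-Solberg~\cite{ADS} studied it over commutative
noetherian rings and proved it for complete intersections. Recently, a
counterexample over a non-commutative artin algebra was given in~\cite{OAI}.

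Over a commutative noetherian local ring, the semidualizing modules of
Foxby~\cite{Fox} form a natural test case. Such a module $C$ has no
self-extensions, so the conjecture asks whether
$\ext_R^{\geqslant1}(C,R)=0$ forces $C\cong R$. When $C$ is a dualizing module,
this is the commutative Tachikawa conjecture of
Avramov-Buchweitz-\c{S}ega~\cite{ABS}, who verified it for generically
Gorenstein rings, among others. In this paper we answer the question for all
semidualizing modules in residue characteristic two, with no further assumption
on the ring.

\begin{intthm}\label{intro:sdm}
  Let $R$ be a commutative noetherian local ring of residue characteristic $2$
  and embedding dimension $e$, and let $C$ be a semidualizing $R$-module. If
  $\ext^i_R(C,R)=0$ for $3e+2$ consecutive positive values of $i$, then
  $C\cong R$.
\end{intthm}

This falls short of a full solution: our method gives no information when $2$ is
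a unit. Section~\ref{sec:other} records a weaker statement that holds in every
characteristic.

The starting point is the isomorphism
$\RHom_R(C,R)\simeq\RHom_R(C\lotimes C,C)$. It exposes two copies of $C$ that
can be interchanged, at the price of a third copy that acts as a coefficient.
Sections~\ref{sec:ladders} and~\ref{sec:nonvanishing} are devoted to the next
result, which shows that no coefficient can make a tensor square bounded. The
notation is explained in Section~\ref{sec:back}.

\begin{intthm}\label{intro:square}
  Let $R$ be as in Theorem~\ref{intro:sdm}. Let $M$ and $N$ be complexes in
  $\Dp$ with $N\not\simeq0$, and set $s=\inf N$. If $\beta_n(M)\neq0$, then
  \[
    \HH_q(M\lotimes M\lotimes N)\neq0
    \quad\text{for some $q$ with}\quad 2n+s-2e\leqslant q\leqslant 2n+s.
  \]
\end{intthm}

The case $N=R$ concerns Tor-persistence, in the sense of
Avramov-Iyengar-Nasseh-Sather-Wagstaff~\cite{AINS}. The closest earlier work is
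the preprint~\cite{TP}. There, the tensor square of a resolution is combined with
a Koszul complex to show that non-zero Betti numbers of a dualizing complex $D$
force $\ext_R^i(D,R)\neq0$ in explicit ranges. We have adopted that complex and
that form of statement, and we claim no novelty when $N=R$ or when $C$ is
dualizing. Only part of~\cite{TP} was available to us, so we use none of its
results. Applying Tate cohomology to a tensor square is an idea from Smith
theory; for its use in commutative algebra, see VandeBogert~\cite{VdB}.

Section~\ref{sec:apps} contains the applications. In residue characteristic two,
the Auslander--Reiten conjecture holds for self-dual modules, and for modules
whose endomorphism ring has finite projective dimension; see
Corollary~\ref{ARcases}. Foxby equivalence then yields a Gorenstein criterion.
Kimura~\cite{Kim} proved that a local ring is Gorenstein if it has a complex whose
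depth, Gorenstein flat dimension, and Gorenstein injective dimension are finite.
For a finitely generated module $M$ in residue characteristic two, we replace
finiteness of the Gorenstein flat dimension by the condition
$\ext_R^{\gg0}(M,R)=0$; see Corollary~\ref{Gid}.

\section{Background}\label{sec:back}

In this section we fix notation and collect the facts used later.

\begin{para}\label{setup}
  Throughout, $(R,\m,k)$ is a commutative noetherian local ring of embedding
  dimension $e$. Complexes are graded homologically, and $\inf X$ and $\sup X$
  refer to the degrees in which $X$ has non-zero homology. We write $\Dp$ for
  the derived category of complexes with degreewise finitely generated homology
  and $\inf X>-\infty$. Those with bounded homology form the subcategory $\Db$.
\end{para}

\begin{para}\label{minimal}
  Each $M\in\Dp$ has a \emph{minimal free resolution} $F$. This is a complex of
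  finitely generated free modules with $\partial F\subseteq\m F$ and $F_n=0$ for
  $n<\inf M$. The rank of $F_n$ is the \emph{Betti number} $\beta_n(M)$, and $M$
  is \emph{perfect} if $\beta_n(M)=0$ for $n\gg0$.

  Let $M\neq0$ be a finitely generated module. If $M$ has finite projective
  dimension $p$, then $\ext^p_R(M,M)\neq0$ by Nakayama's lemma. Otherwise,
  $\beta_n(M)\neq0$ for all $n\geqslant0$.
\end{para}

\begin{para}\label{koszul}
  Let $K$ be the Koszul complex on a minimal generating set of $\m$. It consists
  of free modules in degrees $0,\dots,e$. Thus, for any complex $Z$, if
  $\HH_q(K\otimes_RZ)\neq0$, then $\HH_j(Z)\neq0$ for some $j$ with
  $q-e\leqslant j\leqslant q$. If $N\in\Db$ is non-zero, then the homology of
  $K\otimes_RN$ is non-zero and has finite length.
\end{para}

\begin{para}\label{sdm}
  A complex $C\in\Db$ is \emph{semidualizing} if the homothety morphism
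  $R\to\RHom_R(C,C)$ is an isomorphism. A \emph{semidualizing module} is a module
  with this property, and a \emph{dualizing complex} is a semidualizing complex
  of finite injective dimension.

  A perfect semidualizing complex is a shift of $R$. Indeed, if $F$ is its minimal
  free resolution, then $\Hom_R(F,F)$ is a minimal free resolution of $R$, so $F$
  has total rank one.
\end{para}

\begin{para}\label{classes}
  Let $C$ be semidualizing and $X\in\Db$. Following Avramov-Foxby~\cite{AF} and
  Christensen~\cite{Chr}, the complex $X$ is in the \emph{Auslander class}
  $\A_C$ if $C\lotimes X$ has bounded homology and the unit
  \[
    X\longrightarrow\RHom_R(C,C\lotimes X)
  \]
  is an isomorphism. It is in the \emph{Bass class} $\B_C$ if $\RHom_R(C,X)$ has
  bounded homology and the counit
  \[
    C\lotimes\RHom_R(C,X)\longrightarrow X
  \]
  is an isomorphism. \emph{Foxby equivalence} states that $C\lotimes-$ and
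  $\RHom_R(C,-)$ are inverse equivalences between $\A_C$ and $\B_C$;
  see~\cite[sec.~4]{Chr}.
\end{para}

The next result is needed only when $2\neq0$ in $R$.

\begin{para}\label{generic}
  Fix non-negative integers $b_0,\dots,b_r$. For $1\leqslant i\leqslant r$, let
  $X_i$ be a $b_{i-1}\times b_i$ matrix of indeterminates. Let $S$ be the quotient
  of $\mathbb{Z}[X_1,\dots,X_r]$ by the entries of the products $X_iX_{i+1}$.
  De~Concini-Strickland~\cite{DS} prove that $S$ is a free abelian group; see also
  Tchernev~\cite{Tch}. In particular, $2$ is a non-zerodivisor in $S$.
\end{para}

\section{Ladders in characteristic two}\label{sec:ladders}

In this section $Q$ is any commutative ring, and $L$ is the Koszul complex on a
finite sequence that generates an ideal $\mathfrak a$ of $Q$. We fix a bounded
below complex $F$ of finitely generated free $Q$-modules with
$\partial F\subseteq\mathfrak aF$, together with a homogeneous basis of $F$.

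\begin{defn}\label{ladder}
  Set $Y=F\otimes_QF\otimes_QL$, and define chain maps $Y\to Y$ by
  \[
    \sigma(u\otimes v\otimes\kappa)=(-1)^{|u||v|}v\otimes u\otimes\kappa
    \qquad\text{and}\qquad \rho_i=1+(-1)^i\sigma .
  \]
  Note that $\rho_i\rho_{i+1}=0$. Let $x$ be a basis element of degree $n$. A
  \emph{ladder on $x$} is a sequence of elements $c_i\in Y_{2n-i}$, indexed by
  $i\geqslant0$, such that
  \begin{enumerate}
  \item[(L1)] $\partial^Yc_i=\rho_ic_{i+1}$ for all $i\geqslant0$,
  \item[(L2)] $c_i\in F\otimes_QF\otimes_QL_{\geqslant i}$ for all
    $i\geqslant0$, and
  \item[(L3)] the coefficient of $x\otimes x\otimes1$ in $c_0$ is congruent to
    $1$ modulo $2Q$.
  \end{enumerate}
\end{defn}

\begin{para}\label{char2}
  For the rest of this section we assume that $2=0$ in $Q$, so all signs
  disappear and $L$ is a commutative ring. An element of
  $F_a\otimes F_b\otimes L_j$ has \emph{level} $a+b$ and \emph{Koszul degree}
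  $j$. Write
  \[
    \partial^Y=\partial+d\qquad\text{and}\qquad d=d_1+d_2,
  \]
  where $\partial$ comes from $L$, while $d_1$ and $d_2$ come from the two copies
  of $F$. The map $d$ lowers the level by one and preserves the Koszul degree.
\end{para}

The first lemma replaces $d$ by maps that raise the Koszul degree.

\begin{lem}\label{gauge}
  There are an automorphism $g$ of the graded module $Y$ and maps
  $y^{(m)}\colon Y\to Y$, for $m\geqslant2$, with the following properties.
  \begin{enumerate}[\quad\rm(a)]
  \item One has $g\sigma=\sigma g$ and $(\partial+d)g=g(\partial+y)$, where
    $y=\sum_m y^{(m)}$.
  \item The map $y^{(m)}$ lowers the level by $m$ and raises the Koszul degree by
    $m-1$.
  \item The map $g-1$ is a sum of maps, each of which lowers the level and raises
    the Koszul degree by one and the same positive integer.
  \end{enumerate}
\end{lem}

\begin{proof}
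  Since $\partial F\subseteq\mathfrak aF$, there are $Q$-linear maps
  $E\colon F_a\to F_{a-1}\otimes L_1$ such that
  $(1\otimes\partial^L)E=\partial^F$. Letting $E$ act on the first, respectively
  second, copy of $F$ gives $L$-linear endomorphisms $E_1$ and $E_2$ of $Y$. They
  are nilpotent, and the Leibniz rule yields $\partial E_i+E_i\partial=d_i$. Hence
  \[
    (\partial+d_i)(1+E_i)=(1+E_i)\partial+d_iE_i=(1+E_i)(\partial+y_i),
  \]
  where
  \[
    y_i=(1+E_i)^{-1}d_iE_i=\sum_{m\geqslant2}E_i^{m-2}d_iE_i .
  \]
  As $L$ is commutative, each of $E_1,d_1$ commutes with each of $E_2,d_2$. Also,
  $\sigma E_1=E_2\sigma$. Therefore the maps
  \[
    g=(1+E_1)(1+E_2)\qquad\text{and}\qquad
    y^{(m)}=E_1^{m-2}d_1E_1+E_2^{m-2}d_2E_2
  \]
  have the desired properties.
\end{proof}

\begin{para}\label{tate}
  Let $T=Y[t,t^{-1}]$, where $t$ has degree $-1$, level $0$, and Koszul degree
  $0$. Extend the maps above $t$-linearly, and set
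  \[
    \delta_0=\partial+t(1+\sigma),\qquad
    \delta=\delta_0+d,\qquad \delta'=\delta_0+y .
  \]
  Lemma~\ref{gauge}(a) gives $\delta g=g\delta'$, and all three maps have square
  zero. The map $\delta_0$ preserves the level, while $d$ and $y$ lower it.

  Decompose $T=T^{\mathrm{diag}}\oplus T^{\mathrm{off}}$ as a module over
  $L[t,t^{-1}]$. The first summand is spanned by the elements $x\otimes x$, and
  the second by the elements $x\otimes x'$, where $x\neq x'$ are basis elements of
  $F$. Both summands are stable under $\delta_0$.
\end{para}

\begin{lem}\label{levels}
  The following hold.
  \begin{enumerate}[\quad\rm(a)]
  \item On $T^{\mathrm{diag}}$ one has $\delta_0=\partial$.
  \item The complex $(T^{\mathrm{off}},\delta_0)$ has a contracting homotopy that
    preserves both the level and the Koszul degree.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part (a) holds because $\sigma$ fixes $x\otimes x$. For (b), totally order the
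  basis of $F$. Define an $L[t,t^{-1}]$-linear map $h$ by
  $h(x\otimes x')=x'\otimes x$ if $x<x'$, and $h(x\otimes x')=0$ if $x>x'$. Then
  $h$ commutes with $\partial$, and $(1+\sigma)h+h(1+\sigma)=1$. Thus $t^{-1}h$ is
  the required homotopy.
\end{proof}

We now extend $x\otimes x$ to a cycle of $T$, one level at a time. Each
obstruction is computed twice. Using $\delta$ one finds that it has small Koszul
degree, and using $\delta'$ one finds that it has large Koszul degree. The two
ranges are disjoint, so the obstruction vanishes.

\begin{prop}\label{ladder2}
  If $2=0$ in $Q$, then there is a ladder on every basis element of~$F$.
\end{prop}

\begin{proof}
  We prove the following by induction on $r\geqslant1$. For each basis element
  $x$, say of degree $n$, there are elements
  \[
    u(x)=u_0+\dots+u_{r-1}\qquad\text{and}\qquad u'(x)=u'_0+\dots+u'_{r-1}
  \]
  of degree $2n$ in $T$ such that
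  \begin{enumerate}[\quad\rm(i)]
  \item $u_w$ and $u'_w$ have level $2n-w$, and $u_0=u'_0=x\otimes x\otimes1$;
  \item $\delta u(x)$ and $\delta'u'(x)$ lie in levels $\leqslant2n-r$; and
  \item $u_w$ lies in Koszul degrees $\leqslant w/2$, and $u'_w$ lies in Koszul
    degrees $\geqslant w/2$.
  \end{enumerate}
  The case $r=1$ holds because $\delta_0(x\otimes x\otimes1)=0$. Assume that such
  elements exist for a given $r$ and for all basis elements. Fix $x$ of degree
  $n$.

  \smallskip
  \emph{Claim.} If $p\in T$ lies in levels $<2n$ and $\delta p$ lies in levels
  $\leqslant2n-r$, then the component of $\delta p$ of level $2n-r$ is a
  $\delta_0$-boundary.

  \smallskip
  Suppose that $p$ lies in levels $\leqslant m$, where $m<2n$. If
  $m\leqslant2n-r$, then the component in question is $\delta_0$ applied to the
  component of $p$ of level $2n-r$. If $m>2n-r$, then the component $p_m$ of level
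  $m$ is a $\delta_0$-cycle. By Lemma~\ref{levels} we can write
  \[
    p_m=\delta_0b+\sum_{x'}(x'\otimes x')z_{x'} .
  \]
  Here $b$ has level $m$, the sum is over the basis elements $x'$ of degree $m/2$,
  and the $z_{x'}$ are cycles of $L[t,t^{-1}]$. The element
  \[
    \tilde p=p+\delta b+\sum_{x'}u(x')z_{x'}
  \]
  lies in levels $<m$. By (ii), the difference
  $\delta\tilde p-\delta p=\sum_{x'}(\delta u(x'))z_{x'}$ lies in levels
  $\leqslant m-r<2n-r$. So we may replace $p$ by $\tilde p$, and the claim follows
  by induction on $m$.

  \smallskip
  Let $v$ and $v'$ be the components of level $2n-r$ of $\delta u(x)$ and
  $\delta'u'(x)$. They are $\delta_0$-cycles by (ii). Explicitly,
  \[
    v=du_{r-1}\qquad\text{and}\qquad v'=\sum_{m=2}^{r}y^{(m)}u'_{r-m}.
  \]
  By (iii), the element $v$ lies in Koszul degrees $\leqslant(r-1)/2$. By (iii)
  and Lemma~\ref{gauge}(b), the term $y^{(m)}u'_{r-m}$ lies in Koszul degrees at
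  least
  \[
    \frac{r-m}{2}+m-1\ \geqslant\ \frac r2 .
  \]

  Now consider $p=u(x)+gu'(x)$. It lies in levels $<2n$, by (i) and
  Lemma~\ref{gauge}(c). Since $\delta g=g\delta'$, the element $\delta p$ lies in
  levels $\leqslant2n-r$, and its component of level $2n-r$ is $v+v'$. The claim
  shows that $v+v'$ is a $\delta_0$-boundary, so its diagonal part is a
  $\partial$-boundary. As $v$ and $v'$ have no Koszul degree in common, the
  diagonal part of each of them is a $\partial$-boundary.

  Lemma~\ref{levels} now provides elements $u_r$ and $u'_r$, of degree $2n$ and
  level $2n-r$, with $\delta_0u_r=v$ and $\delta_0u'_r=v'$. In forming them, the
  Koszul degrees are preserved on the off-diagonal part and raised by one on the
  diagonal part. Hence $u'_r$ lies in Koszul degrees $\geqslant r/2$. If $r$ is
  odd, then $v$ has no diagonal part. If $r$ is even, then $v$ lies in Koszul
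  degrees $\leqslant r/2-1$. In either case $u_r$ lies in Koszul degrees
  $\leqslant r/2$. This completes the induction.

  The levels are bounded below, so for large $r$ one has $\delta'u'(x)=0$. Then
  $c=gu'(x)$ is a $\delta$-cycle of degree $2n$. Write $c=\sum_it^{-i}c_i$ with
  $c_i\in Y_{2n-i}$. The equality $\delta c=0$ gives (L1). A term of $c_i$ of
  level $2n-w$ and Koszul degree $j$ satisfies $w=i+j$. By (iii) and
  Lemma~\ref{gauge}(c) it also satisfies $j\geqslant w/2$, and hence
  $j\geqslant i$. This is (L2). Finally, the component of $c$ of level $2n$ is
  $x\otimes x\otimes1$, which gives (L3).
\end{proof}

\section{Non-vanishing of tensor squares}\label{sec:nonvanishing}

In this section we assume that $k$ has characteristic $2$, but not that $2=0$ in
$R$. We first transfer ladders to this setting.

\begin{prop}\label{laddermixed}
  Let $F$ be the minimal free resolution of a complex in $\Dp$, with a fixed
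  homogeneous basis. For every basis element $x$ there is a ladder on $x$ in
  $F\otimes_RF\otimes_RK$.
\end{prop}

\begin{proof}
  Set $n=|x|$. Let $S$ be the ring from~\ref{generic} determined by the ranks of
  the subcomplex $F_{\leqslant n}$, and let $U$ be the complex of free $S$-modules
  whose differentials are the generic matrices. There is a ring homomorphism
  $S\to R$ that sends the indeterminates into $\m$ and identifies $U\otimes_SR$
  with $F_{\leqslant n}$. We also write $x$ for the corresponding basis element of
  $U$.

  Let $L$ be the Koszul complex over $S$ on $2$ and the indeterminates. These
  elements map into $\m$, so $S\to R$ extends to a morphism of differential graded
  algebras $L\to K$. The induced chain map
  \[
    U\otimes_SU\otimes_SL\longrightarrow F\otimes_RF\otimes_RK
  \]
  commutes with $\sigma$ and preserves Koszul degrees. It therefore suffices to
  find a ladder on $x$ in $U\otimes_SU\otimes_SL$.

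  Let $\bar L$ be the Koszul complex over $S/2S$ on the indeterminates.
  Proposition~\ref{ladder2} provides a ladder $(\bar c_i)$ on $x$ in
  $U\otimes_SU\otimes_S\bar L$. Since $2$ is a non-zerodivisor in $S$, the natural
  map $L\to\bar L$ is a surjective quasi-isomorphism.

  Write $L_{\supseteq i}$ for the subcomplex of $L$ that consists of the cycles in
  degree $i$ and of all elements in higher degrees, and likewise for $\bar L$. The
  map $L_{\supseteq i}\to\bar L_{\supseteq i}$ is again a surjective
  quasi-isomorphism. As $U$ is a bounded complex of free modules, the map
  \[
    \pi_i\colon U\otimes_SU\otimes_SL_{\supseteq i}\longrightarrow
    U\otimes_SU\otimes_S\bar L_{\supseteq i}
  \]
  is surjective with exact kernel. By (L1) and (L2), the component of $\bar c_i$
  of Koszul degree $i$ is killed by the Koszul differential. Thus $\bar c_i$
  belongs to the target of $\pi_i$.

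  By descending induction we choose $c_i$ in the source of $\pi_i$ such that
  $\pi_i(c_i)=\bar c_i$ and $\partial c_i=\rho_ic_{i+1}$, where $\partial$ now
  denotes the total differential. For $i\gg0$ take $c_i=0$. Given $c_{i+1}$, the
  element $\rho_ic_{i+1}$ is a cycle because $\rho_i\rho_{i+1}=0$. If $c'$ is any
  preimage of $\bar c_i$, then $\partial c'-\rho_ic_{i+1}$ is a cycle in
  $\operatorname{Ker}\pi_i$. It equals $\partial b$ for some
  $b\in\operatorname{Ker}\pi_i$, and we set $c_i=c'-b$. The sequence $(c_i)$ is
  the desired ladder.
\end{proof}

We now prove Theorem~\ref{intro:square} from the introduction.

\begin{proof}[Proof of Theorem~\ref{intro:square}]
  Let $F$ and $P$ be minimal free resolutions of $M$ and $N$, with fixed bases,
  and set
  \[
    Z=F\otimes_RF\otimes_RK\otimes_RP .
  \]
  By~\ref{koszul}, it suffices to show that $\HH_q(Z)\neq0$ for some $q$ with
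  $2n+s-e\leqslant q\leqslant2n+s$. Suppose that all these modules vanish.

  Choose basis elements $x\in F_n$ and $\nu\in P_s$. As $P_{s-1}=0$, the element
  $\nu$ is a cycle. Let $(c_i)$ be a ladder on $x$, and set $z_i=c_i\otimes\nu$.
  Then $z_i\in Z_{2n+s-i}$ and $\partial z_i=\rho_iz_{i+1}$. By (L2), one has
  $z_i=0$ for $i>e$.

  Set $b_i=0$ for $i>e$. For $i=e,e-1,\dots,0$ we construct
  $b_i\in Z_{2n+s-i+1}$ such that
  \[
    z_i=\partial b_i+\rho_ib_{i+1}.
  \]
  This is possible because $\HH_{2n+s-i}(Z)=0$ and
  \[
    \partial(z_i-\rho_ib_{i+1})=\rho_i(z_{i+1}-\partial b_{i+1})
    =\rho_i\rho_{i+1}b_{i+2}=0 .
  \]

  Let $\lambda\colon Z_{2n+s}\to k$ take the coefficient of
  $x\otimes x\otimes1\otimes\nu$ modulo $\m$. Since $\partial Z\subseteq\m Z$, the
  map $\lambda$ vanishes on boundaries. Since $\lambda\sigma=\pm\lambda$ and $k$
  has characteristic $2$, one has $\lambda\rho_0=0$. It follows that
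  $\lambda(z_0)=0$, whereas (L3) gives $\lambda(z_0)=1$. This is a contradiction.
\end{proof}

\begin{cor}\label{extsquare}
  Let $M\in\Dp$, let $N\in\Db$ be non-zero, and set $u=\sup(K\otimes_RN)$. If
  $\beta_n(M)\neq0$, then
  \[
    \ext^i_R(M,\RHom_R(M,N))\neq0
    \quad\text{for some $i$ with}\quad 2n-u-2e\leqslant i\leqslant2n-u+e .
  \]
  In particular, if $\ext_R^{\gg0}(M,\RHom_R(M,N))=0$, then $M$ is perfect.
\end{cor}

\begin{proof}
  Let $(-)^\vee$ denote Matlis duality, and set $N'=(K\otimes_RN)^\vee$.
  By~\ref{koszul}, the complex $N'$ is non-zero and belongs to $\Db$. Moreover,
  $\inf N'=-u$ and $(N')^\vee\simeq K\otimes_RN$. The first isomorphism below is
  by Hom-tensor adjointness, while the second uses in addition that $K$ is perfect
  \begin{align*}
    (M\lotimes M\lotimes N')^\vee
    &\simeq\RHom_R(M\lotimes M,K\otimes_RN)\\
    &\simeq K\otimes_R\RHom_R(M,\RHom_R(M,N)).
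  \end{align*}
  By Theorem~\ref{intro:square}, this complex has non-zero homology in some degree
  $-q$ with $2n-u-2e\leqslant q\leqslant2n-u$. Now~\ref{koszul} gives a non-zero
  Ext module in some degree $i$ with $q\leqslant i\leqslant q+e$.
\end{proof}

\section{Semidualizing modules and applications}\label{sec:apps}

We continue to assume that $k$ has characteristic $2$, and begin with the main
result of the paper.

\begin{proof}[Proof of Theorem~\ref{intro:sdm}]
  Assume that $\ext^i_R(C,R)=0$ for $a\leqslant i\leqslant a+3e+1$, where
  $a\geqslant1$. Suppose that $C\not\cong R$. By~\ref{sdm} and~\ref{minimal}, one
  has $\beta_n(C)\neq0$ for all $n\geqslant0$. Set $u=\sup(K\otimes_RC)$, which is
  non-negative, and choose $n\geqslant0$ such that $2n-u-2e$ equals $a$ or $a+1$.
  Since $\RHom_R(C,C)\simeq R$, Corollary~\ref{extsquare} with $M=N=C$ gives
  $\ext^i_R(C,R)\neq0$ for some $i$ with $a\leqslant i\leqslant a+3e+1$. This is a
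  contradiction.
\end{proof}

The same argument applies beyond the semidualizing case. Recall that a
triangulated subcategory is \emph{thick} if it is closed under direct summands.

\begin{thm}\label{ARthick}
  Let $M\in\Db$ satisfy $\ext_R^{\gg0}(M,M\oplus R)=0$. Assume that, for some
  non-zero $N\in\Db$, the complex $\RHom_R(M,N)$ belongs to the thick subcategory
  generated by $M\oplus R$. Then $M$ is perfect.
\end{thm}

\begin{proof}
  The complexes $X$ with $\ext_R^{\gg0}(M,X)=0$ form a thick subcategory. It
  contains $M\oplus R$, and hence it contains $\RHom_R(M,N)$. Now apply
  Corollary~\ref{extsquare}.
\end{proof}

\begin{cor}\label{ARcases}
  Let $M$ be a finitely generated $R$-module such that
  $\ext_R^{\geqslant1}(M,M\oplus R)=0$. Each of the following conditions implies
  that $M$ is free.
  \begin{enumerate}[\quad\rm(a)]
  \item The module $\Hom_R(M,M)$ has finite projective dimension.
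  \item The module $\Hom_R(M,R)$ is isomorphic to $M$ or to a syzygy of $M$.
  \end{enumerate}
\end{cor}

\begin{proof}
  We may assume that $M\neq0$. The hypothesis gives
  $\RHom_R(M,N)\simeq\Hom_R(M,N)$ for $N=M$ and for $N=R$. Apply
  Theorem~\ref{ARthick} with $N=M$ in case (a) and with $N=R$ in case (b). It
  shows that $M$ has finite projective dimension, and this dimension is zero
  by~\ref{minimal}.
\end{proof}

We turn to the Auslander and Bass classes. Taking $X=R$ in part (b) below gives
an asymptotic form of Theorem~\ref{intro:sdm} for semidualizing complexes.

\begin{thm}\label{foxby}
  Let $C$ be a semidualizing complex, and let $X\in\Db$ be non-zero. Each of the
  following conditions implies that $C$ is a shift of $R$.
  \begin{enumerate}[\quad\rm(a)]
  \item One has $X\in\B_C$ and $\tor^R_{\gg0}(C,X)=0$.
  \item One has $X\in\A_C$ and $\ext_R^{\gg0}(C,X)=0$.
  \end{enumerate}
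\end{thm}

\begin{proof}
  By~\ref{sdm}, it suffices to show that $C$ is perfect.

  (a) The complex $N=\RHom_R(C,X)$ belongs to $\Db$, and $X\simeq C\lotimes N$.
  Thus $N$ is non-zero and $C\lotimes C\lotimes N$ has bounded homology. Apply
  Theorem~\ref{intro:square}.

  (b) The complex $N=C\lotimes X$ belongs to $\Db$, and $X\simeq\RHom_R(C,N)$.
  Thus $N$ is non-zero, and Corollary~\ref{extsquare} applies.
\end{proof}

The vanishing hypothesis in the next result is strictly weaker than finiteness of
G-dimension, by examples of Jorgensen-\c{S}ega~\cite{JS}.

\begin{cor}\label{Gid}
  Let $M\neq0$ be a finitely generated $R$-module of finite Gorenstein injective
  dimension. If $\ext_R^{\gg0}(M,R)=0$, then $R$ is Gorenstein.
\end{cor}

\begin{proof}
  For finitely generated modules, finiteness of Gorenstein injective dimension
  ascends to the completion by Foxby-Frankild~\cite[(3.6)]{FF}. So we may assume
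  that $R$ is complete, and hence has a dualizing complex $D$. The modules of
  finite Gorenstein injective dimension belong to $\B_D$
  by~\cite[(4.4)]{CFH}. Thus $M\simeq D\lotimes N$ for some non-zero $N\in\Db$.
  The complex $N^\dagger=\RHom_R(N,D)$ is non-zero and belongs to $\Db$, and
  Hom-tensor adjointness gives
  \[
    \RHom_R(M,R)\simeq\RHom_R(D\lotimes N,\RHom_R(D,D))
    \simeq\RHom_R(D,\RHom_R(D,N^\dagger)).
  \]
  By Corollary~\ref{extsquare} and~\ref{sdm}, the complex $D$ is a shift of $R$.
  Hence $R$ has finite injective dimension.
\end{proof}

\section{Other residue characteristics}\label{sec:other}

In this section $k$ is arbitrary. The conclusion of Theorem~\ref{foxby} still
holds if the vanishing hypothesis is strengthened to membership in the other
class. When $C$ is dualizing, this is a case of Kimura's theorem~\cite{Kim}.

\begin{prop}\label{both}
  Let $C$ be a semidualizing complex. If $\A_C\cap\B_C$ contains a non-zero
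  complex $X\in\Db$, then $C$ is a shift of $R$.
\end{prop}

\begin{proof}
  By Foxby equivalence, $X\simeq C\lotimes N$ for some non-zero $N\in\A_C$. The
  functor $C\lotimes-$ is fully faithful on $\A_C$, and both $N$ and $X$ belong to
  $\A_C$. Therefore every endomorphism of $C\lotimes C\lotimes N$ has the form
  $1\otimes1\otimes\varphi$, where $\varphi$ is an endomorphism of $N$. In
  particular, this holds for the map that interchanges the two copies of $C$.

  Set $V=\HH(k\lotimes C)$ and $W=\HH(k\lotimes N)$, and note that $W\neq0$.
  Applying $k\lotimes-$ and passing to homology gives an endomorphism
  $\bar\varphi$ of $W$ such that
  \[
    \pm\, v'\otimes v\otimes w=v\otimes v'\otimes\bar\varphi(w)
  \]
  for all homogeneous $v,v'\in V$ and $w\in W$. This is impossible when $v$ and
  $v'$ are linearly independent and $w\neq0$. Hence $V$ is one-dimensional, and
  $C$ is a shift of $R$.
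\end{proof}

\begin{rmk}
  We do not know whether Theorem~\ref{intro:sdm} holds when $2$ is a unit in $R$.
  In that case the maps $\rho_i/2$ are idempotents that split the tensor square
  into two summands, and the argument of Sections~\ref{sec:ladders}
  and~\ref{sec:nonvanishing} has no counterpart.
\end{rmk}

\end{document}
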